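\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\E{\mathbb{E}}
\def\H{\mathcal{H}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Correlation imaging with singular potentials]{Correlation imaging with singular random potentials: sharp conditions for recovering moments and laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random potential in $\R^n$ is probed by several plane waves at once, and the jumps of the scattered wave across the fronts are correlated. Caro, Helin, Kujanp\"a\"a and Lassas proved that these correlations determine the moments of a potential in $H^2\cap L^\infty$, and its law if the norm has an exponential moment. We allow any compactly supported distribution whose Schr\"odinger form is bounded below and closable. We prove that $N$ simultaneous waves determine the $k$th moment if and only if $k\le N(n-1)$. The law is determined when $N$ is unbounded and Carleman's condition holds, and neither requirement can be weakened. Correlations of damped time-harmonic waves determine the law with no integrability assumption.
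\end{abstract}

\maketitle

\section{Introduction}

When a medium changes from one observation to the next, the natural unknown is its probability distribution. Correlation based imaging tries to reach this distribution through averages of products of measurements. In this paper we ask how rough the medium may be, how many waves must probe each realisation, and how heavy the tails of the distribution may be.

We use the model of \cite{CHKL} in dimension $n\ge2$. An \emph{experiment} is a tuple $\Theta=(\theta_1,\dots,\theta_N)$ of distinct unit vectors. It produces the wave
\begin{equation}\label{eq:model}
(\partial_t^2-\Delta-V(x))u=0,\qquad u=\sum_{i=1}^N\delta(t-x\cdot\theta_i)+u_{sc},\qquad u_{sc}=0\ \text{ for }t\ll0 .
\end{equation}
We call a real, compactly supported distribution $V$ \emph{admissible} if the form
\[
q(\varphi,\psi)=\int_{\R^n}\nabla\varphi\cdot\nabla\psi\,dx-\la V,\varphi\psi\ra,\qquad \varphi,\psi\in C_c^\infty(\R^n),
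\]
is bounded below and closable in $L^2(\R^n)$. This is exactly what is needed for $q$ to define a semibounded self-adjoint operator $-\Delta-V$, and it makes \eqref{eq:model} uniquely solvable. Compactly supported elements of $W^{-1,p}$ with $p\ge n$ and $p>2$ are admissible. These include $L^{n/2}$ for $n\ge3$, surface measures, and fields of any H\"older regularity greater than $-1$. Nonpositive compactly supported functions in $L^1$ are admissible, and so is the truncated critical Hardy potential.

A \emph{random potential} is an almost surely admissible $V=V(\omega)$ such that $\la V,\varphi\ra$ is measurable for every $\varphi\in C^\infty(\R^n)$. Its law is taken on the $\sigma$-algebra generated by these pairings; for $H^2$-valued fields this is the usual Borel law. Its $k$th moment map $M^k_V$ is given by
\[
\la M_V^k,\varphi_1\otimes\dots\otimes\varphi_k\ra=\E\prod_{j=1}^k\la V,\varphi_j\ra .
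\]

To define the data, fix an odd $\kappa\in C_c^\infty((-1,1))$ with $\int_0^1\kappa=1$ and put $\kappa_\epsilon(s)=\epsilon^{-1}\kappa(s/\epsilon)$. For $\phi\in C_c^\infty(\R^n)$ let
\begin{align*}
\la[u_{sc}]_\theta,\phi\ra&=\lim_{\epsilon\downarrow0}\iint u_{sc}(x,t)\,\phi(x)\,\kappa_\epsilon(t-x\cdot\theta)\,dx\,dt,\\
J_\theta(\phi)&=\lim_{r\to\infty}\la[u_{sc}]_\theta,\phi(\cdot-r\theta)\ra .
\end{align*}
Thus $[u_{sc}]_\theta$ is the difference of the one-sided traces on the front $t=x\cdot\theta$ whenever these exist, and $J_\theta$ is this jump observed far from the potential. The \emph{exterior data} of order $k$ for the experiment $\Theta$ are the numbers
\[
D^k_V(\Theta)=\Big\{\E\prod_{j=1}^kJ_{\theta_{i_j}}(\phi_j)\ :\ 1\le i_j\le N,\ \phi_j\in C_c^\infty(\R^n)\Big\},
\]
indexed by the $i_j$ and $\phi_j$. By Proposition \ref{prop:jump} below, for almost every experiment the limits exist and $2J_\theta$ is the X-ray transform of $V$ in the direction $\theta$. For integrable potentials this holds in every experiment. In particular, we obtain the data of \cite{CHKL} for the potentials considered there.

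\subsection{The Results}

The hypotheses used in \cite{CHKL} are:
\begin{enumerate}
\item[(C1)] almost surely $V\in H^2\cap L^\infty$;
\item[(C2)] almost surely $\supp V$ lies in a fixed closed ball $B$;
\item[(C3)] $\E\exp(a\|V\|_{H^2})<\infty$ for some $a>0$.
\end{enumerate}
Theorem 1.1 of that paper recovers $M^k_V$ under (C1) and (C2) from experiments with up to $k$ waves. Theorem 1.2 shows that two fields satisfying (C1)--(C3) have the same law if all their data agree.

We measure the size of a potential by
\[
\|V\|_*=\sup\{|\la V,\varphi\ra|:\ \varphi\in C^\infty(\R^n),\ \|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le1\}.
\]
This is finite for every admissible $V$ (Lemma \ref{lem:form}), and $\|V\|_*\le\|V\|_{L^1}$. Our first theorem needs neither (C1) nor (C2), and it gives the exact number of waves.

\begin{theorem}\label{thm:moments}
Let $k,N\ge1$.
\begin{enumerate}
\item[(a)] Suppose $k\le N(n-1)$. Let $V,W$ be random potentials with $\E\|V\|_*^k+\E\|W\|_*^k<\infty$. If $D^k_V(\Theta)=D^k_W(\Theta)$ for almost every $\Theta\in(\S^{n-1})^N$, then $M^k_V=M^k_W$. Under \textup{(C2)}, equality on a set of $\Theta$ of positive measure is enough.
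\item[(b)] Suppose $k>N(n-1)$. There are random potentials $V^\pm$, with values in a bounded subset of a finite-dimensional subspace of $C_c^\infty(\R^n)$, such that $M^k_{V^+}\ne M^k_{V^-}$, although their jumps $J_{\theta_i}(\phi)$ have the same joint law in every experiment with at most $N$ waves.
\end{enumerate}
\end{theorem}

Under (C2), the integrability assumption in (a) can be reduced to $\la V,\varphi\ra,\la W,\varphi\ra\in L^k(\Omega)$ for all $\varphi$, which only says that the moments exist.

\begin{corollary}\label{cor:gauss}
Among Gaussian random potentials, the data of orders $1$ and $2$ determine the law with one wave per experiment if $n\ge3$. If $n=2$, two waves suffice and one does not.
\end{corollary}

For general laws, Theorem \ref{thm:moments}(b) shows that the number of waves must be unbounded. Nothing more is needed of the experiments, and (C3) can be replaced by Carleman's condition
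\begin{equation}\label{eq:carleman}
\E\|V\|_*^k<\infty\ \text{ for all }k,\qquad \sum_{k\ge1}\big(\E\|V\|_*^k\big)^{-1/k}=\infty .
\end{equation}

\begin{theorem}\label{thm:law}
\leavevmode
\begin{enumerate}
\item[(a)] Let $V$ be a random potential satisfying \eqref{eq:carleman}, and let $W$ be any random potential. Suppose that for infinitely many $N$ there is a set of positive measure of $\Theta\in(\S^{n-1})^N$ for which $D^k_W(\Theta)$ exists and equals $D^k_V(\Theta)$ for all $k$. Then $V$ and $W$ have the same law. If $V,W\in L^1$ almost surely, it is enough to have, for each such $N$, one experiment with pairwise non-parallel directions.
\item[(b)] Let $(m_k)_{k\ge0}$ be a positive log-convex sequence with $m_0=1$ and $\sum_{k\ge1}m_k^{-1/k}<\infty$. There are random potentials $V^\pm$ satisfying \textup{(C1)}, \textup{(C2)} and $\E\|V^\pm\|_*^k\le m_k$ for all $k$, which have different laws and the same data of every order in every experiment.
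\end{enumerate}
\end{theorem}

Conditions (C2) and (C3) together imply \eqref{eq:carleman}. So does the weaker condition $\E\exp\big(\|V\|_*/\log(2+\|V\|_*)\big)<\infty$. The directions in (a) may lie in an arbitrarily small cap, and they can even be combined into one incident wave.

\begin{corollary}\label{cor:single}
Let $\theta_1,\theta_2,\dots$ be pairwise non-parallel, and let $c_i\ne0$ with $\sum|c_i|<\infty$. Let $V,W$ be almost surely integrable random potentials, with $V$ satisfying \eqref{eq:carleman}. If the jumps produced by the single incident wave $\sum_ic_i\delta(t-x\cdot\theta_i)$ have the same correlations of all orders for $V$ and $W$, then $V$ and $W$ have the same law.
\end{corollary}

A jump is a high-frequency limit. The need for a tail condition disappears if one correlates at finite frequency instead. For $\operatorname{Re}\tau>0$ and $\operatorname{Im}\tau\ne0$ put
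\[
\hat v_\theta(\tau)=(-\Delta-V+\tau^2)^{-1}\big(Ve^{-\tau x\cdot\theta}\big).
\]
This is the scattered part of a damped time-harmonic plane wave. Let $\mathbb C_{++}$ denote the open first quadrant.

\begin{theorem}\label{thm:stationary}
Let $V,W$ be random potentials satisfying \textup{(C2)}. Let $S\subset\S^{n-1}$ be infinite, or let $S=\{\theta_0,-\theta_0\}$ and assume that $V,W$ are almost surely smooth. For each $\theta\in S$ let $Z_\theta\subset\mathbb C_{++}$ have a limit point in $\mathbb C_{++}$. Then each of the random variables
\[
\la\hat v_\theta(\tau),\phi\ra,\qquad\theta\in S,\quad\tau\in Z_\theta,\quad\phi\in C_c^\infty(\R^n\setminus B),
\]
is bounded. If the joint moments of their real and imaginary parts are the same for $V$ and $W$, then $V$ and $W$ have the same law.
\end{theorem}

For countable $S$ the sets $Z_\theta$ may be chosen disjoint, so that simultaneous waves are separated by their frequencies. We do not settle the case where $S$ is a single direction. For deterministic potentials that case is the fixed angle inverse scattering problem. Potentials that require renormalisation, such as planar white noise, are also outside our scope.

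\subsection{Previous literature}

The model, the exterior data, and the reduction to tomography and a moment problem are due to Caro, Helin, Kujanp\"a\"a and Lassas \cite{CHKL}. Another line of work assumes a microlocally isotropic Gaussian potential and recovers the principal symbol of its covariance \cite{LPS,CHL,WXZ}. It allows rough fields but does not give the full law. C\^arstea \cite{Car} considers general random coefficients in elliptic problems. He shows that moments of the Dirichlet-to-Neumann map up to a fixed order need not determine the mean potential. He also observes that deterministic uniqueness lifts to laws by the Lusin--Souslin theorem. We use this observation in the two-direction case of Theorem \ref{thm:stationary}.

For regular potentials, the relation between the leading singularity and the X-ray transform is classical; see \cite{RU}, and \cite{EW} for the high-velocity quantum analogue. The proof in \cite{CHKL} applies $\Delta$ to the leading amplitude, which is where $H^2$ is used. Our main analytic step replaces this by an energy estimate on all $1$-Lipschitz graphs, in the norm of the form $q$. The localisation identity in Lemma \ref{lem:form} is the IMS formula. Decompositions of semibounded potentials like the one in that lemma appear in \cite{JMV}.

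In cryo-electron microscopy, second moments are recovered from one projection per sample \cite{Kam,KKS}. Balanov, Bendory and Edidin \cite{BBE} treat rotationally invariant moments of order at most the dimension of the projection, which corresponds to $N=1$ in Theorem \ref{thm:moments}(a). Our grouping of frequencies extends their Fourier slice argument. Yun, Caponera and Panaretos \cite{YCP} estimate covariances from two projections per sample. That infinitely many projections determine a compactly supported function is proved in \cite{SSW}. In Theorem \ref{thm:moments}(b) we apply a differential operator to a density, a device from work on the Cram\'er--Wold theorem \cite{BMR,CFR}. The role of Carleman's condition in moment problems is classical \cite{Sch}; see \cite{IKR} for random generalised functions. The infinite product in the proof of Theorem \ref{thm:law}(b) is the usual one from the Denjoy--Carleman theorem.

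Finally, the two-direction case of Theorem \ref{thm:stationary} rests on the uniqueness theorem of Rakesh and Salo \cite{RS}. A version with one direction is announced in the preprint \cite{Si}. We do not use it, but any such deterministic result carries over to laws by the same proof.

\section{Proofs of the Results}

\subsection{Preliminary Definitions}

In this subsection and the next, $V$ is a fixed admissible potential supported in the open ball $B(0,R)$. Functions are real, $\|\cdot\|$ is the $L^2$ norm, and $q[\varphi]=q(\varphi,\varphi)\ge-C_0\|\varphi\|^2$ with $C_0\ge0$. Let $Q$ be the completion of $C_c^\infty(\R^n)$ in the norm
\[
\|\varphi\|_Q^2=q[\varphi]+(C_0+1)\|\varphi\|^2 .
\]
By closability, $Q\subset L^2\subset Q^*$. We write $\H$ for the self-adjoint operator of the form, and also for its extension $Q\to Q^*$. The space $Q$ need not be $H^1$. Weak compactness in $Q$ gives:
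\begin{equation}\label{eq:weak}
\text{if $(f_j)$ is bounded in $Q$ and $f_j\to f$ in $L^2$, then $f\in Q$ and $f_j\rightharpoonup f$ in $Q$.}
\end{equation}

\begin{lemma}\label{lem:form}
\leavevmode
\begin{enumerate}
\item[(i)] If $g$ is smooth, $|g|\le1$ and $|\nabla g|\le L$, then $\|gf\|_Q^2\le(2+2L^2)\|f\|_Q^2$ for $f\in Q$.
\item[(ii)] $V\in Q^*$.
\item[(iii)] $V=\mu+V_1$, where $V_1\in H^{-1}(\R^n)$ and $\mu$ is a finite signed measure with $\mu(\{0\})=0$. In particular $\|V\|_*<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\tilde g=(2-g^2)^{1/2}$. Then $|\nabla\tilde g|\le L$ and $g\nabla g+\tilde g\nabla\tilde g=0$. Hence, for $f\in C_c^\infty$,
\[
\|gf\|_Q^2+\|\tilde gf\|_Q^2=2\|f\|_Q^2+\int(|\nabla g|^2+|\nabla\tilde g|^2)f^2\,dx .
\]

(ii) Let $\chi\in C_c^\infty$ equal $1$ near $\supp V$. Then $\la V,\varphi\ra=-\int\varphi\,\Delta\chi\,dx-q(\chi,\varphi)$.

(iii) Let $f\in C_c^\infty$ with $\|f\|_\infty+\|\nabla f\|\le\frac12$, and put $\varphi=\chi\sqrt{1\pm f}$. Semiboundedness gives
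\[
\la V,1\pm f\ra=\la V,\varphi^2\ra\le\|\nabla\varphi\|^2+C_0\|\varphi\|^2\le C .
\]
By homogeneity, $|\la V,f\ra|\le C(\|f\|_\infty+\|\nabla f\|)$ for all $f\in C_c^\infty$. The Hahn--Banach theorem yields a finite measure $\mu$ and a field $\Gamma\in L^2$ with $\la V,f\ra=\int f\,d\mu+\int\Gamma\cdot\nabla f\,dx$.

Since $n\ge2$, there are $f_j\in C_c^\infty(B(0,1/j))$ with $0\le f_j\le1$, $f_j(0)=1$ and $\|\nabla f_j\|\to0$. Then $q(f_j,f_l)\to-\mu(\{0\})$ as $j,l\to\infty$. So $(f_j)$ is Cauchy in $Q$ and tends to $0$ in $L^2$. Closability forces $q[f_j]\to0$, that is, $\mu(\{0\})=0$.
\end{proof}

By (i) and (ii), $Vg\in Q^*$ for every smooth $g$. If $F\in C^\infty(\R;Q^*)$ vanishes for $t\le t_0$, then
\[
U(t)=\int_{-\infty}^t\frac{\sin((t-s)\sqrt\H)}{\sqrt\H}F(s)\,ds
\]
is the unique solution in $C^\infty(\R;Q)$ of $U_{tt}+\H U=F$ that vanishes for $t\le t_0$. Indeed, the spectral theorem gives $U\in C^\infty(\R;L^2)$, and then the equation gives $U\in C^\infty(\R;Q)$. The solution operator commutes with translations in time, so it extends to distributions in $t$. Let $v_\theta$ be the solution for $F=V\delta(t-x\cdot\theta)$. It vanishes for $t<-R$, and the scattered wave in \eqref{eq:model} is $u_{sc}=\sum_iv_{\theta_i}$.

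For $U\in H^1_{loc}(\R;L^2)$ and a bounded measurable function $\gamma$, we write $U_\gamma(x)=U(x,\gamma(x))$. Integration in $t$ shows that $U_\gamma\in L^2$ depends continuously on $U$, and continuously on $\gamma$ in the uniform norm. Call $\gamma$ a \emph{smooth graph} if it is smooth and bounded and $|\nabla\gamma|\le1$. For a smooth graph, define the energy flux
\[
E_\gamma(U)=\int(1-|\nabla\gamma|^2)\,\big((U_t)_\gamma\big)^2\,dx+q[U_\gamma].
\]

\begin{lemma}\label{lem:identities}
Let $U\in C^\infty(\R;Q)$ vanish for $t\ll0$, and let $\gamma$ be a smooth graph with $|\gamma|\le T$. Then
\begin{equation}\label{eq:trace}
\|U_\gamma\|_Q\le C_T\|U\|_{C^3([-T-1,T+1];Q)} .
\end{equation}
If $\eta\in C^\infty(\R)$ equals $1$ near $-\infty$ and $0$ near $+\infty$, then
\begin{equation}\label{eq:energy}
2\int\la U_{tt}+\H U,\eta(t-\gamma)U_t\ra\,dt=-\int\eta'(b)\,E_{\gamma+b}(U)\,db .
\end{equation}
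If $\psi\in C_c^\infty(\R^n)$, $\beta\in C_c^\infty(\R)$, and $\gamma=x\cdot\theta$ near $\supp\psi$, then
\begin{multline}\label{eq:transport}
\int\la U_{tt}+\H U,\psi\,\beta(t-x\cdot\theta)\ra\,dt\\
=-2\iint U_t\,(\theta\cdot\nabla\psi)\,\beta(t-x\cdot\theta)\,dx\,dt+\int\beta(s)\,q(U_{\gamma+s},\psi)\,ds .
\end{multline}
\end{lemma}

\begin{proof}
Cut off $U$ in time and expand it in a Fourier series on $[-T-1,T+1]$. The $l$th coefficient is $O(|l|^{-3})$ in $Q$. By Lemma \ref{lem:form}(i), multiplication by the cosine or sine of $\pi l\gamma/(T+1)$ has norm $O(1+|l|)$ on $Q$. This proves \eqref{eq:trace}.

Consequently both sides of \eqref{eq:energy} and \eqref{eq:transport} are continuous in the norm of $C^3(I;Q)$, for a large compact interval $I$. It therefore suffices to treat finite sums $U=\sum a_l(t)\varphi_l(x)$ with $\varphi_l\in C_c^\infty$. For such $U$, integration by parts turns the left side of \eqref{eq:energy} into
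\[
-\iint\eta'(t-\gamma)\big(U_t^2+|\nabla U|^2+2U_t\nabla\gamma\cdot\nabla U-VU^2\big)\,dx\,dt,
\]
with the last term read as a pairing. This equals the right side, because $\nabla(U_{\gamma+b})=(\nabla U+U_t\nabla\gamma)_{\gamma+b}$. For \eqref{eq:transport}, put $\tilde U(x,s)=U(x,s+x\cdot\theta)$. In these coordinates $U_{tt}-\Delta U-VU$ becomes $2\theta\cdot\nabla\tilde U_s-\Delta\tilde U-V\tilde U$, and we integrate by parts in $x$.
\end{proof}

\subsection{The jump for admissible potentials}

The following estimate replaces the smoothness of $V$.

\begin{lemma}\label{lem:flux}
Let $w=\int_{-\infty}^tv_\theta$ and $T\ge R+1$. There is a constant $C$, depending on $V$ and $T$ but not on $\theta$, such that
\[
\|w_t\|_{L^\infty((-T,T);L^2)}\le C,\qquad\|w_\gamma\|_Q\le C
\]
for every $1$-Lipschitz function $\gamma\le T$. The same bounds hold for $w^h=h'*w$ whenever $h$ is smooth and nondecreasing, with $h=0$ on $(-\infty,-1]$ and $h=1$ on $[1,\infty)$.
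\end{lemma}

\begin{proof}
The function $U=w^h$ lies in $C^\infty(\R;Q)$, vanishes for $t\le-R-1$, and solves
\[
U_{tt}+\H U=Vh(t-x\cdot\theta).
\]
Let $\Lambda$ be the supremum of $\|U_\gamma\|_Q$ over smooth graphs with $|\gamma|\le T$. It is finite by \eqref{eq:trace}. Moreover,
\begin{equation}\label{eq:lip}
\|U_\gamma\|_Q\le\Lambda\qquad\text{for every $1$-Lipschitz }\gamma\le T .
\end{equation}
To see this, replace $\gamma$ by $\max(\gamma,-T)$, which does not change $U_\gamma$. Then mollify $\gamma$ and use \eqref{eq:weak}.

Let $\gamma$ be a smooth graph with $|\gamma|\le T$, and take $\eta$ nonincreasing with $\supp\eta'\subset[-1,0]$. The left side of \eqref{eq:energy} is $2\la V,Y\ra$, where $Y=\int h(t-x\cdot\theta)\eta(t-\gamma)U_t\,dt$. Write $h$ and $\eta$ as averages of step functions and integrate in $t$. This gives
\[
Y=\iint h'(a)\,|\eta'(b)|\,\big(U_{\gamma+b}-U_{\min(\gamma+b,\;x\cdot\theta+a)}\big)\,da\,db .
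\]
Both subscripts are $1$-Lipschitz functions bounded above by $T$. The weight $h'(a)|\eta'(b)|$ is a probability density, and closed balls of $Q$ are convex and closed in $L^2$. So \eqref{eq:lip} gives $\|Y\|_Q\le2\Lambda$. The map $b\mapsto E_{\gamma+b}(U)$ is continuous by \eqref{eq:trace}. Shrinking $\supp\eta'$ to $\{0\}$, we obtain
\begin{equation}\label{eq:fluxbound}
E_\gamma(U)\le4\|V\|_{Q^*}\Lambda .
\end{equation}

For constant graphs, \eqref{eq:fluxbound} implies $\|U_t(t)\|^2\le C\Lambda+C_0\|U(t)\|^2$ for $|t|\le T$. Since $U(-T)=0$, Gronwall's inequality gives $\|U_t(t)\|^2\le C\Lambda$. Hence $\|U_\gamma\|^2\le2T\int_{-T}^T\|U_t\|^2dt\le C\Lambda$. As $q[U_\gamma]\le E_\gamma(U)$, we conclude that $\|U_\gamma\|_Q^2\le C\Lambda$. Taking the supremum gives $\Lambda^2\le C\Lambda$, so $\Lambda\le C$. The constants depend on neither $h$ nor $\theta$.

Now let $h'$ run through an approximate identity. The uniform bounds, valid for every $T$, show that $w\in W^{1,\infty}_{loc}(\R;L^2)$. Thus $w^h\to w$ in $H^1_{loc}(\R;L^2)$ and $w^h_\gamma\to w_\gamma$ in $L^2$. By \eqref{eq:weak}, the bounds pass to $w$.
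\end{proof}

Put $K(r)=\int_{-r}^\infty\kappa(s)\,ds$, so that $K\in C_c^\infty(\R)$ and $K(0)=1$. We call a vector $e\ne0$ \emph{regular} for $V$ if
\[
V\,K(x\cdot e/\epsilon)\to0\quad\text{in }\mathcal D'(\R^n)\text{ as }\epsilon\downarrow0 .
\]
An experiment is regular if all the differences $\theta_i-\theta_j$, $i\ne j$, are regular. Experiments with one wave are always regular. If $V\in L^1$, every experiment is regular by dominated convergence. We show in the Appendix that, for any random potential, almost every experiment is almost surely regular.

We write $\phi^\theta(x)=\int_\R\phi(x+r\theta)\,dr$.

\begin{proposition}\label{prop:jump}
Let $V$ be admissible, and let $\theta$ be one of the directions of a regular experiment. Then
\[
[u_{sc}]_\theta=\frac12\int_0^\infty V(\cdot-r\theta)\,dr\quad\text{in }\mathcal D'(\R^n),\qquad J_\theta(\phi)=\frac12\la V,\phi^\theta\ra .
\]
\end{proposition}

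\begin{proof}
Given $\phi\in C_c^\infty$, let $\psi_0(x)=\frac12\int_0^\infty\phi(x+r\theta)\,dr$, so that $-2\theta\cdot\nabla\psi_0=\phi$. Multiply $\psi_0$ by a smooth function of $x\cdot\theta$ that equals $1$ for $x\cdot\theta\ge-R-2$ and $0$ for $x\cdot\theta\le-R-3$. The product $\psi$ lies in $C_c^\infty$ and equals $\psi_0$ near $\supp V$. Choose a smooth graph $\gamma$ equal to $x\cdot\theta$ near $\supp\psi$.

Let $\theta'$ be any direction, and let $w$ and $w^h$ be the functions of Lemma \ref{lem:flux} for $\theta'$. Apply \eqref{eq:transport} with $U=w^h$ and $\beta=\kappa_\epsilon$, where $\epsilon\le1$. In the double integral we may replace $-2\theta\cdot\nabla\psi$ by $\phi$. Indeed, where these functions differ and $\beta(t-x\cdot\theta)\neq0$, we have $t<-R-1$, so $U_t=0$. We get
\begin{multline*}
\iint w^h_t\,\phi\,\kappa_\epsilon(t-x\cdot\theta)\,dx\,dt\\
=\Big\la V,\psi\int h\big(s+x\cdot(\theta-\theta')\big)\kappa_\epsilon(s)\,ds\Big\ra-\int\kappa_\epsilon(s)\,q(w^h_{\gamma+s},\psi)\,ds .
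\end{multline*}
Let $h'$ run through an approximate identity. The inner integral on the right converges in $C^\infty(\R^n)$. In the last term, the integrand converges boundedly by Lemma \ref{lem:flux} and \eqref{eq:weak}. Therefore
\begin{equation}\label{eq:key}
\iint v_{\theta'}\,\phi\,\kappa_\epsilon(t-x\cdot\theta)\,dx\,dt=\Big\la V,\psi\,K\Big(\frac{x\cdot(\theta-\theta')}{\epsilon}\Big)\Big\ra-\int\kappa_\epsilon(s)\,G(s)\,ds,
\end{equation}
where $G(s)=q(w_{\gamma+s},\psi)$.

The map $s\mapsto w_{\gamma+s}$ is continuous in $L^2$ and locally bounded in $Q$. By \eqref{eq:weak}, $G$ is continuous. Since $\int\kappa=0$, the last term of \eqref{eq:key} tends to $0$ with $\epsilon$. The first term on the right equals $\la V,\psi_0\ra$ when $\theta'=\theta$. For the other directions of the experiment it tends to $0$ by regularity. Summing over $\theta'$ gives $\la[u_{sc}]_\theta,\phi\ra=\la V,\psi_0\ra$, which is the first formula.

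If $\phi$ is replaced by $\phi(\cdot-r\theta)$ with $r$ large, then $\psi_0=\frac12\phi^\theta$ near $\supp V$. This gives the second formula.
\end{proof}

Exceptional experiments do occur. Let $\Theta=(\theta,\theta')$ and $V=\chi(x)\,\delta(x\cdot(\theta-\theta'))$ with $\chi\in C_c^\infty$. This potential reflects one front exactly onto the other, and \eqref{eq:key} shows that the jump is doubled.

We shall use the following remark twice. Let $\pi_\theta$ be the orthogonal projection onto $\theta^\perp$, and let $\chi\in C_c^\infty$ equal $1$ near $0$. If $g$ is smooth and $\theta\cdot\nabla g=0$, then
\begin{equation}\label{eq:cutoff}
g_L=g\,\chi(\pi_\theta x/L)\ \text{ has the form }\phi^\theta,\qquad\la V,g_L\ra=\la V,g\ra\ \text{ for large }L .
\end{equation}

\subsection{Proof of Theorem \ref{thm:moments}}

\begin{proof}[Proof of \textup{(a)}]
We have $|\hat V(\xi)|\le C(1+|\xi|)\|V\|_*$. So the function
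\[
\Phi_V(\xi_1,\dots,\xi_k)=\E\prod_{j=1}^k\hat V(\xi_j)
\]
is continuous, and by Fubini's theorem it is the Fourier transform of $M^k_V$. Under (C2) it is entire. Put $\Phi=\Phi_V-\Phi_W$.

Since $k\le N(n-1)$, we can choose $i_1,\dots,i_k\in\{1,\dots,N\}$ so that no value occurs more than $n-1$ times. Fix $\xi_1,\dots,\xi_k\in\R^n$ and define
\[
\Psi(\Theta)=\Phi(\pi_{\theta_{i_1}}\xi_1,\dots,\pi_{\theta_{i_k}}\xi_k),\qquad\Theta\in(\S^{n-1})^N .
\]
Suppose that $\Theta$ is almost surely regular for $V$ and $W$, and that $D^k_V(\Theta)=D^k_W(\Theta)$. Apply Proposition \ref{prop:jump} and \eqref{eq:cutoff} to the real and imaginary parts of $\exp(-ix\cdot\pi_{\theta_{i_j}}\xi_j)$. The functions $g_L$ and their gradients are uniformly bounded for $L\ge1$. Dominated convergence therefore gives $\Psi(\Theta)=0$.

Thus the continuous function $\Psi$ vanishes almost everywhere, and hence identically. Under (C2), $\Psi$ is real-analytic on a connected manifold, so vanishing on a set of positive measure is enough. Now choose each $\theta_i$ orthogonal to the at most $n-1$ vectors $\xi_j$ with $i_j=i$. Then $\Phi(\xi_1,\dots,\xi_k)=\Psi(\Theta)=0$. Hence $M^k_V=M^k_W$.

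Under (C2), suppose only that $\la V,\varphi\ra\in L^k(\Omega)$ for all $\varphi$. By the closed graph theorem, the map $\varphi\mapsto\la V,\varphi\ra$ is continuous from $C^\infty(\R^n)$ to $L^k(\Omega)$. So $\Phi_V$ is again the entire Fourier transform of $M_V^k$. One fixed $L$ serves in \eqref{eq:cutoff}, and the same proof applies.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Here $k\ge n$. Consider the polynomial
\[
P(\xi_1,\dots,\xi_k)=\prod_{j_1<\dots<j_n}\det(\xi_{j_1},\dots,\xi_{j_n})^2=\sum_{\alpha_1,\dots,\alpha_k\in A}c_{\alpha_1\dots\alpha_k}\,\xi_1^{\alpha_1}\cdots\xi_k^{\alpha_k},
\]
where $A$ is a finite set of multi-indices. It is nonzero and symmetric in $\xi_1,\dots,\xi_k$. So the tensor $c$ is nonzero and symmetric, and
\[
p(b)=\sum c_{\alpha_1\dots\alpha_k}\,b_{\alpha_1}\cdots b_{\alpha_k}
\]
is a nonzero homogeneous polynomial of degree $k$ on $\R^A$.

Fix $0\ne\varphi\in C_c^\infty(\R^n)$. For $a\in\R^A$ and $g\in C^\infty(\R^n)$ put
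\[
V_a=\sum_{\alpha\in A}a_\alpha\partial^\alpha\varphi,\qquad b(g)=\big(\la\partial^\alpha\varphi,g\ra\big)_{\alpha\in A},
\]
so that $\la V_a,g\ra=a\cdot b(g)$. We claim that
\begin{equation}\label{eq:vanish}
p(b(g))=0\qquad\text{whenever }g=g_1+\dots+g_N\text{ with }\theta_i\cdot\nabla g_i=0 .
\end{equation}
Indeed, $p(b(g))$ is the sum over $(i_1,\dots,i_k)$ of
\[
\int g_{i_1}(x_1)\cdots g_{i_k}(x_k)\;P(\partial_{x_1},\dots,\partial_{x_k})\big[\varphi(x_1)\cdots\varphi(x_k)\big]\,dx_1\cdots dx_k .
\]
Since $k>N(n-1)$, some value $i$ occurs at $n$ positions $j_1<\dots<j_n$. Integrate by parts with the factor $\det(\partial_{x_{j_1}},\dots,\partial_{x_{j_n}})$ of $P$. In an orthonormal basis containing $\theta_i$, every term of this determinant differentiates one copy of $g_i$ along $\theta_i$. So the integral vanishes, and \eqref{eq:vanish} follows.

Take $\rho\in C_c^\infty(\R^A)$ with $\int\rho=1$, and let $f=p(\partial)\rho$. Then $f\ne0$ and $\int f=0$. Let $a^\pm$ have the densities $f_\pm/Z$, where $Z=\int f_+=\int f_-$, and set $V^\pm=V_{a^\pm}$. The characteristic functions of $a^+$ and $a^-$ differ at $b$ by $Z^{-1}(-i)^kp(b)\hat\rho(-b)$. By \eqref{eq:vanish} and Proposition \ref{prop:jump}, every linear combination of jumps in an experiment with at most $N$ waves has the same law for $V^+$ and $V^-$. Hence the joint laws agree.

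On the other hand, integration by parts gives
\[
\E\la V^+,g\ra^k-\E\la V^-,g\ra^k=Z^{-1}(-1)^k\,k!\;p(b(g)).
\]
The functions $\partial^\alpha\varphi$ are linearly independent, so $b$ maps $C_c^\infty(\R^n)$ onto $\R^A$. Thus the right side is nonzero for some $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Fernique's theorem gives $\E\|V\|_*^2<\infty$, and a Gaussian law is determined by $M^1$ and $M^2$. The positive statements therefore follow from Theorem \ref{thm:moments}(a). For $n=k=2$ and $N=1$, the tensor $c$ above is a nonzero symmetric matrix. Take $a^\pm$ centred Gaussian with covariance $I\pm\epsilon c$, where $\epsilon>0$ is small. The variance of $\la V_{a^\pm},g\ra$ is $|b(g)|^2\pm\epsilon p(b(g))$. By \eqref{eq:vanish}, no experiment with one wave distinguishes these two different laws.
\end{proof}

\subsection{Proof of Theorem \ref{thm:law}}

We first pass from projections to laws. This step needs no integrability and no common support.

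\begin{lemma}\label{lem:law}
Let $V,W$ be random potentials. Suppose that for arbitrarily large $N$ there are pairwise non-parallel $\theta_1,\dots,\theta_N$ such that $\la V,g\ra$ and $\la W,g\ra$ have the same law for all $g=\sum_{i=1}^N\phi_i^{\theta_i}$ with $\phi_i\in C_c^\infty$. Then $V$ and $W$ have the same law.
\end{lemma}

\begin{proof}
Almost sure limits preserve equality in law. So by \eqref{eq:cutoff} the hypothesis extends to all $g=\sum g_i$ with $g_i$ smooth and $\theta_i\cdot\nabla g_i=0$.

Every polynomial of degree less than $N$ has this form. To see this, fix $l<N$. Let $\ell$ be a linear functional on homogeneous polynomials of degree $l$ that annihilates $(x\cdot\xi)^l$ for all $\xi\in\bigcup_i\theta_i^\perp$. The polynomial $\xi\mapsto\ell((x\cdot\xi)^l)$ has degree at most $l$ and vanishes on $N$ distinct hyperplanes, so it is zero. The powers $(x\cdot\xi)^l$ with $\xi\in\R^n$ span the homogeneous polynomials of degree $l$, so $\ell=0$. Thus the powers with $\xi\in\bigcup_i\theta_i^\perp$ already span them.

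Hence $\la V,g\ra$ and $\la W,g\ra$ have the same law for every polynomial $g$. Polynomials are dense in $C^\infty(\R^n)$, and each realisation has compact support. So the same holds for every smooth $g$. By linearity in $g$, all finite-dimensional distributions of $V$ and $W$ agree.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
For each of the given $N$ we can choose an experiment with equal data whose directions are pairwise non-parallel, and which is almost surely regular for $V$ and $W$. For integrable potentials, regularity is automatic.

Let $g=\sum_i\phi_i^{\theta_i}$. By Proposition \ref{prop:jump}, $\la V,g\ra=2\sum_iJ_{\theta_i}(\phi_i)$, and likewise for $W$. So $\la V,g\ra$ and $\la W,g\ra$ have the same moments $s_k$. Since $g$ and $\nabla g$ are bounded, $s_{2k}\le C^{2k}\E\|V\|_*^{2k}$. The terms of the series in \eqref{eq:carleman} are nonincreasing, so $\sum_ks_{2k}^{-1/(2k)}=\infty$. Carleman's theorem \cite{Sch} states that a probability measure on $\R$ with this property is determined by its moments. Thus $\la V,g\ra$ and $\la W,g\ra$ have the same law, and Lemma \ref{lem:law} applies.
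\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Put $a_j=m_{j-1}/m_j$. By log-convexity this sequence is nonincreasing, so $a_k^k\le a_1\cdots a_k=1/m_k$. Hence $\sum a_j<\infty$. Choose $\lambda>2+\sum a_j$ and let
\[
\rho(t)=\cos(\lambda t)\,\sinc^2(t)\prod_{j\ge1}\sinc(a_jt),\qquad\sinc t=\frac{\sin t}{t}.
\]
Then $\rho(0)=1$ and $|t|^k|\rho(t)|\le m_k\sinc^2t$ for all $k\ge0$. The Fourier transform of $\rho$ is supported within distance $2+\sum a_j$ of $\pm\lambda$, so it vanishes near $0$. Thus $\int t^k\rho\,dt=0$ for all $k\ge0$.

Let $Z=\int\rho_+=\int\rho_-$. We have $0<Z\le\int\sinc^2=\pi$. Let $X^\pm$ have the laws $\pi^{-1}\rho_\pm\,dt+(1-Z/\pi)\delta_0$. These laws are different, they have the same moments, and $\E|X^\pm|^k\le m_k$. Set $V^\pm=X^\pm\varphi$, where $\varphi\in C_c^\infty$ and $\|\varphi\|_*=1$. By Proposition \ref{prop:jump}, each datum of order $k$ is a fixed multiple of $\E(X^\pm)^k$. So all the data agree.
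\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
By Lemma \ref{lem:flux}, the series $u_{sc}=\sum_ic_iv_{\theta_i}$ converges in $L^\infty_{loc}(\R;L^2)$. By the same lemma and the integrability of $V$, the right side of \eqref{eq:key} is bounded uniformly in $\epsilon$ and $\theta'$. We may therefore let $\epsilon\to0$ term by term, which gives $J_{\theta_i}(\phi)=\frac12c_i\la V,\phi^{\theta_i}\ra$. The proof of Theorem \ref{thm:law}(a) now applies to $\theta_1,\dots,\theta_N$ for every $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stationary}}

Fix $\chi\in C_c^\infty$ equal to $1$ near $B$, and put $f=\chi e^{-\tau x\cdot\theta}$. Since $Ve^{-\tau x\cdot\theta}=(\tau^2-\Delta)f-(\H+\tau^2)f$, we have
\begin{equation}\label{eq:resolvent}
\hat v_\theta(\tau)=-f+(\H+\tau^2)^{-1}(\tau^2-\Delta)f .
\end{equation}
The function $f$ is deterministic, and $\|(\H+\tau^2)^{-1}\|\le|\operatorname{Im}\tau^2|^{-1}$ by self-adjointness. So $\|\hat v_\theta(\tau)\|$ has a deterministic bound, locally uniformly in $\tau$. Measurability is checked in the Appendix.

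For real $\phi$, the variable $\la\hat v_\theta(\tau),\phi\ra$ is holomorphic in $\tau$ on $\mathbb C_{++}$ and on the conjugate quadrant. Its value at $\bar\tau$ is the conjugate of its value at $\tau$. Hence each correlation
\[
\E\prod_{j=1}^k\la\hat v_{\theta_j}(\tau_j),\phi_j\ra
\]
is holomorphic in every $\tau_j$. By hypothesis, these correlations agree for $V$ and $W$ when each $\tau_j$ or its conjugate lies in $Z_{\theta_j}$. Applying the identity theorem to one variable at a time, we see that they agree for all $\tau_j$ in the two quadrants. Bounded random vectors are determined by their moments. So the whole family $\la\hat v_\theta(\tau),\phi\ra$ has the same joint law for $V$ and $W$.

For $\operatorname{Re}\tau>\sqrt{C_0}$, the function $\hat v_\theta(\tau)$ is the Laplace transform of $v_\theta$ in time. Thus, for $\beta\in C_c^\infty(\R)$ and all sufficiently large $\sigma$, depending on the realisation,
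\[
\iint v_\theta\,\phi(x)\beta(t)\,dx\,dt=\frac1{2\pi}\int\la\hat v_\theta(\sigma+i\lambda),\phi\ra\int e^{(\sigma+i\lambda)t}\beta(t)\,dt\,d\lambda .
\]
Take Riemann sums avoiding $\lambda=0$, and then let $\sigma\to\infty$. This expresses the left side as an iterated limit of fixed linear combinations of members of the family above. It follows that the waves $v_\theta$, $\theta\in S$, restricted to $(\R^n\setminus B)\times\R$, have the same joint law for $V$ and $W$.

Suppose $S$ is infinite. Apply Proposition \ref{prop:jump} to one wave at a time. It expresses $\la V,\phi^\theta\ra$ as a limit of exterior values of $v_\theta$. Since $S$ contains infinitely many pairwise non-parallel directions, Lemma \ref{lem:law} completes the proof.

Suppose instead that $S=\{\theta_0,-\theta_0\}$ and the potentials are smooth. Rakesh and Salo \cite{RS} proved the following: two real potentials in $C_c^\infty(\R^n)$ are equal if their scattered waves for the directions $\theta_0$ and $-\theta_0$ coincide, for all times, outside a ball containing both supports. Pair the two exterior waves with a countable dense set of test functions. This defines a continuous injective map from the Polish space $\{V\in C^\infty(\R^n):\supp V\subset B\}$ into $\R^{\mathbb N}$. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kec}, its image is Borel and its inverse is Borel. The images of $V$ and $W$ have the same law, hence so do $V$ and $W$. \qed

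\section{Appendix: Regular Experiments and Measurability}

\begin{lemma}
For an admissible $V$, almost every $e\in\S^{n-1}$ is regular. For a random potential and any $N$, almost every $\Theta\in(\S^{n-1})^N$ is almost surely regular.
\end{lemma}

\begin{proof}
Write $V=\mu+V_1$ as in Lemma \ref{lem:form}(iii), and let $\psi\in C_c^\infty$. As $\epsilon\to0$,
\[
\int\psi\,K(x\cdot e/\epsilon)\,d\mu\to\int_{e^\perp}\psi\,d\mu .
\]
Since $\mu$ has no atom at $0$, Fubini's theorem gives $|\mu|(e^\perp)=0$ for almost every $e$.

For the other term, put $m(\xi)=\int|\hat V_1(\xi-\zeta)|^2\la\zeta\ra^{-n-3}d\zeta$, where $\la\zeta\ra=(1+|\zeta|^2)^{1/2}$. The Cauchy--Schwarz inequality gives $|\widehat{\psi V_1}|^2\le C_\psi m$. Peetre's inequality and $V_1\in H^{-1}$ give $\int m(\xi)\la\xi\ra^{-2}d\xi<\infty$. In polar coordinates, it follows that for almost every $e$
\[
I_L(e)=\int_{|r|>L}m(re)\,|r|^{n-3}\,dr\longrightarrow0\quad\text{as }L\to\infty .
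\]
This set of $e$ does not depend on $\psi$. Now
\[
\la V_1,\psi K(x\cdot e/\epsilon)\ra=\frac1{2\pi}\int\widehat{\psi V_1}(-re)\,\epsilon\hat K(\epsilon r)\,dr .
\]
For fixed $L\ge1$, the part of the integral with $|r|\le L$ tends to $0$ with $\epsilon$. For $|r|>L$ we have $|r|^{3-n}\le|r|$, because $n\ge2$. So the remaining part is at most
\[
C\,I_L(e)^{1/2}\Big(\int\epsilon^2|\hat K(\epsilon r)|^2\,|r|\,dr\Big)^{1/2}=C'\,I_L(e)^{1/2},
\]
with $C'$ independent of $\epsilon$ and $L$. Letting $L\to\infty$ proves the first statement.

Regularity of $e$ depends only on $e/|e|$. If $\theta$ and $\theta'$ are independent and uniform on the sphere, then $(\theta-\theta')/|\theta-\theta'|$ is uniform by rotation invariance. So, for each realisation, almost every experiment is regular.

By the Banach--Steinhaus theorem, $e$ is regular exactly when the family $VK(x\cdot e/\epsilon)$, with $\epsilon\in(0,1]$ rational, is bounded in some $H^{-l}$ and tends to $0$ on a countable dense set of test functions. This condition is measurable in $(\omega,e)$. The second statement follows from Fubini's theorem.
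\end{proof}

The norm $\|V\|_*$ and the optimal constant $C_0\ge0$ are suprema over countable sets of test functions, so they are measurable. On the event $C_0<\sigma^2$ we have, for real $f\in L^2$,
\[
\la(\H+\sigma^2)^{-1}f,f\ra=\sup_{\varphi\in C_c^\infty}\big(2\la f,\varphi\ra-q[\varphi]-\sigma^2\|\varphi\|^2\big),
\]
and this supremum can also be taken over a fixed countable set. Thus $(\H+\sigma^2)^{-1}$ is weakly measurable on that event. By the functional calculus, so is $(\H+\tau^2)^{-1}$ for non-real $\tau^2$. Letting $\sigma\to\infty$ and using \eqref{eq:resolvent}, we conclude that $\hat v_\theta(\tau)$ is measurable.

\end{document}
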